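\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\domdim}{dom.dim}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
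\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lead}[1]{\overset{#1}{\rightsquigarrow}}

\begin{document}

\title[Higher Auslander Algebras of Every Large Global Dimension]{Higher Auslander Algebras of Every Large Global Dimension arising from Dynkin Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{higher Auslander algebra, Dynkin quiver, derived category, $n$-representation finite algebra, fractionally Calabi--Yau algebra}
\subjclass[2020]{16E10, 16E35, 16G20}

\begin{abstract}
Sen showed that the module category of a Dynkin quiver $Q$, together with its first $k$ shifts, has as endomorphism algebra a higher Auslander algebra of global dimension $3k+2$. We remove the congruence condition. If $Q$ has Coxeter number $h\geq 3$, then for every $g\geq 6h^3$ the derived category has a full subcategory which contains $\modd\KK Q$ and whose endomorphism algebra is a higher Auslander algebra of global dimension $g$. The threshold must grow with $Q$: a fixed $g\not\equiv 2\pmod 3$ occurs for only finitely many Dynkin quivers.

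The construction extends to $n$-representation finite algebras. As an application, every twisted fractionally Calabi--Yau algebra of finite global dimension is a diagonal block of higher Auslander algebras of all sufficiently large global dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\KK$ be an algebraically closed field and $g\geq 2$. A finite dimensional $\KK$-algebra $\Gamma$ is a \emph{higher Auslander algebra} of global dimension $g$ if
\[
\gldim\Gamma=g\leq\domdim\Gamma .
\]
By Iyama's correspondence \cite{Iya07}, such algebras are endomorphism algebras of $(g-1)$-cluster tilting modules. They are hard to find, and a construction usually reaches only one arithmetic progression of values of $g$.

Sen \cite{Sen} found such a construction in derived categories. For a category $\cC$ with finitely many indecomposable objects, write $\Gamma(\cC)$ for the endomorphism algebra of their direct sum. Let $Q$ be a Dynkin quiver, always assumed connected and different from $\bA_1$, and let $\cS^k\subset D^b(\modd\KK Q)$ be the additive hull of the categories $(\modd\KK Q)[i]$ with $0\leq i\leq k$. By \cite[Theorem 1.2]{Sen}, $\Gamma(\cS^k)$ is a higher Auslander algebra of global dimension $3k+2$. We ask which global dimensions can be reached with arbitrary full subcategories.

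\begin{definition}
Let $\cG(Q)$ be the set of integers $g\geq2$ for which there is a full subcategory $\cC$ with finitely many indecomposable objects such that
\[
\modd\KK Q\subseteq\cC\subset D^b(\modd\KK Q)
\]
and $\Gamma(\cC)$ is a connected higher Auslander algebra of global dimension $g$.
\end{definition}

Sen's theorem gives $2,5,8,\ldots\in\cG(Q)$, and his study of convex subcategories \cite[Theorem 1.3]{Sen} might suggest that nothing else occurs. Our first result shows that almost every integer does.

\begin{theorem}\label{thm dynkin}
Let $Q$ be a Dynkin quiver with Coxeter number $h$. Then $\cG(Q)$ contains every integer $g\geq 6h^3$.
\end{theorem}

One would like to replace $6h^3$ by $2$, or at least by a constant. Our second result shows that both are impossible.

\begin{theorem}\label{thm obstruction}
Let $Q$ be a Dynkin quiver with $r$ vertices.
\begin{enumerate}[label=\arabic*)]
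\item If $r\geq4$, then $3\notin\cG(Q)$.
\item If $g\in\cG(Q)$ and $g\not\equiv2\pmod 3$, then $r\leq 2(2g+16)^g$.
\end{enumerate}
Hence an integer $g\geq2$ lies in $\cG(Q)$ for infinitely many $Q$ if and only if it does so for all $Q$, if and only if $g\equiv 2\pmod 3$.
\end{theorem}

The categories behind Theorem \ref{thm dynkin} can be defined more generally. Throughout, $A$ denotes a connected non-semisimple \emph{$n$-representation finite} algebra. This means that $\gldim A\leq n$ and that $\modd A$ has an $n$-cluster tilting subcategory $\cM$ with an additive generator. For $n=1$ these are the algebras $\KK Q$. Writing $\vee$ for the additive hull of a union, put
\[
\cM^k=\cM\vee\cM[n]\vee\cdots\vee\cM[kn],\qquad \cM[n\ZZ]=\bigvee_{i\in\ZZ}\cM[in].
\]
By \cite[Theorem 1.4]{Sen}, $\Gamma(\cM^k)$ is a higher Auslander algebra of global dimension $(n+2)k+n+1$.

For an algebra $B$ of finite global dimension, let $\nu=\nu_B$ be the Serre functor of $D^b(\modd B)$. Given $m,N\geq1$, we say that $B$ has \emph{period $(m,N)$} if $\gldim B<\infty$ and
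\[
\nu^m B\cong B[N-m].
\]
The algebras with a period are the twisted fractionally Calabi--Yau algebras of finite global dimension. Positive multiples of a period are periods. Semisimple algebras, including the zero algebra, have period $(1,1)$.

\begin{definition}\label{def cut}
Let $\cB\subset\cM$ consist of the objects without nonzero injective summands. A \emph{cut of period $N$} is a decomposition $\cB=\cE\vee\cF$ with $\Hom(\cF,\cE)=0$ such that $\Gamma(\cE)$ has a period $(a,N)$ and $\Gamma(\cF)$ has a period $(b,N)$. Given such a cut and $k,j\geq0$, we put
\[
\cM^{k,j}=\bigvee_{i=1}^{ja}\nu^{-i}\cE\ \vee\ \cM^k\ \vee\ \bigvee_{i=0}^{jb-1}\nu^{i}\cF[(k+1)n]\ \subset\ D^b(\modd A).
\]
\end{definition}

Thus $\cM^{k,0}=\cM^k$. In general, one part of $\cB$ is repeated to the left of $\cM^k$ and the complementary part is repeated to the right.

\begin{theorem}\label{thm gluing}
For every cut of period $N$ and all $k,j\geq0$, the algebra $\Gamma(\cM^{k,j})$ is a connected higher Auslander algebra of global dimension
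\[
(n+2)k+n+1+jN .
\]
\end{theorem}

We deduce Theorem \ref{thm dynkin} by finding, in every Dynkin type, a cut whose period is prime to $3$. To state the result for general $n$, put $\nu_n=\nu\circ[-n]$, and recall from \cite{HI} that $A$ is \emph{$\ell$-homogeneous} if $\nu_n^{-(\ell-1)}A\cong DA$, where $D=\Hom_\KK(-,\KK)$.

\begin{theorem}\label{thm higher}
Fix $k\geq0$.
\begin{enumerate}[label=\arabic*)]
\item For every sufficiently large $g$ there is a connected higher Auslander algebra of global dimension $g$ which is a triangular matrix algebra with $\Gamma(\cM^k)$ as a diagonal block. The same holds with $\Gamma(\cM^k)$ replaced by any connected algebra which has a period.
\item Let $A$ be $\ell$-homogeneous, where either $\ell=3$, or $n$ is odd and $\ell\geq n+3$. Then for every sufficiently large $g$ there is a full subcategory $\cM^k\subseteq\cC\subset\cM[n\ZZ]$ such that $\Gamma(\cC)$ is a connected higher Auslander algebra of global dimension $g$.
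\end{enumerate}
\end{theorem}

Two recent papers are close to \cite{Sen}. J{\o}rgensen and Sen \cite{JS} replace $\modd\KK Q$ by any hereditary abelian category and obtain $(3k+1)$-abelian categories, with an analogue for $(n+2)$-angulated categories. The arithmetic progressions there are those of \cite{Sen}, whereas Theorem \ref{thm dynkin} and \cite[Theorem 3.16]{Jas} give $d$-abelian subcategories of $D^b(\modd\KK Q)$ containing $\modd\KK Q$ for all large $d$. Chan, Iyama and Marczinzik \cite[Theorem 3.1]{CIM} prove, for $m\geq2$, that $B$ has period $(m,N)$ if and only if its replicated algebra $B^{(m-1)}$ is a higher Auslander algebra of global dimension $N-1$. This places $B$ in higher Auslander algebras of global dimensions $N-1,2N-1,\ldots$, and Theorem \ref{thm higher} extends that progression to all large integers.

The two tails of $\cM^{k,j}$ are replicated algebras, and the exact sequences we use on them are essentially those of \cite{CIM}. Their periods are computed with Ladkani's derived equivalences \cite{Lad}. Gluing was used earlier by Vaso \cite{Vas} to construct cluster tilting subcategories for representation-directed algebras. A contrast between residue classes similar to Theorem \ref{thm obstruction} appears, modulo $2$, in Ringel's classification of the concave Nakayama algebras which are higher Auslander \cite{Rin}.

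After the preliminaries in Section \ref{sec prelim}, we prove Theorem \ref{thm gluing} in Section \ref{sec gluing}, Theorems \ref{thm dynkin} and \ref{thm higher} in Section \ref{sec large}, and Theorem \ref{thm obstruction} in Section \ref{sec small}. Section \ref{sec examples} contains examples and the questions that we leave open.

\section{Preliminaries}\label{sec prelim}

\subsection{Categories \& Higher Auslander Algebras}
Algebras are basic and finite dimensional, modules are finite dimensional right modules, and $\otimes=\otimes_\KK$. Categories are $\KK$-linear, Hom-finite and Krull--Schmidt. Subcategories are full and closed under isomorphisms, finite sums and summands. We write $\cX\setminus\cY$ for the additive hull of the indecomposables of $\cX$ which are not in $\cY$.

A category $\cC$ is \emph{finite} if it has finitely many indecomposables. We then identify $\Gamma(\cC)$-modules with contravariant linear functors from $\cC$ to $\modd\KK$, called $\cC$-modules. The projective ones are $P_X=\Hom(-,X)$ and the injective ones are $I_X=D\Hom(X,-)$, for $X\in\cC$.

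A subcategory $\cX\subseteq\cC$ is \emph{convex} if no nonzero morphism of $\cX$ factors through $\cC\setminus\cX$. In this case extension by zero identifies $\cX$-modules with the $\cC$-modules vanishing on $\cC\setminus\cX$. We call $\cX$ \emph{initial} if $\Hom(\cC\setminus\cX,\cX)=0$. Then $\cX$ and $\cC\setminus\cX$ are convex, and $\Gamma(\cC)$ is a triangular matrix algebra with diagonal blocks $\Gamma(\cX)$ and $\Gamma(\cC\setminus\cX)$. It has finite global dimension if and only if both blocks do \cite[III.2]{ARS}.

For modules $V,V'$ over an algebra, we write $V\lead{t}V'$ if there is an exact sequence
\[
0\to V\to R^0\to\cdots\to R^{t-1}\to V'\to0
\]
with all $R^i$ projective-injective. By splicing, $V\lead{s}V'\lead{t}V''$ implies $V\lead{s+t}V''$.

\begin{lemma}\label{lem criterion}
Let $\Gamma$ be a non-semisimple algebra and $g\geq2$.
\begin{enumerate}[label=\arabic*)]
\item Suppose that $\gldim\Gamma<\infty$, that $\Gamma=P\oplus P'$ with $P'$ injective, and that $P\lead{g}I$ with $I$ injective. Then $\Gamma$ is a higher Auslander algebra of global dimension $g$.
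\item Suppose that $\domdim\Gamma\geq g$, and that $V$ has no nonzero map to a projective-injective module. Then $\Ext^i_\Gamma(V,\Gamma)=0$ for $i<g$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) A finite global dimension equals the injective dimension of $\Gamma$, so $\gldim\Gamma\leq g\leq\domdim\Gamma$. If $\gldim\Gamma<g$, then the minimal injective coresolution of $\Gamma$ is finite and consists of projectives, so it splits. Then $\gldim\Gamma=0$, which is excluded.

2) The functor $\Hom_\Gamma(V,-)$ kills the first $g$ terms of the minimal injective coresolution of $\Gamma$.
\end{proof}

\subsection{Repetitive Categories}
Let $\cU\neq0$ be a category with a Serre functor $\nu$, that is, an autoequivalence with natural isomorphisms $\Hom(X,\nu Y)\cong D\Hom(Y,X)$. A finite subcategory $\cB$ is a \emph{$\nu$-slice} if
\[
\cU=\bigvee_{i\in\ZZ}\nu^i\cB\qquad\text{and}\qquad\Hom(\nu^i\cB,\nu^j\cB)=0\ \text{ for } i>j .
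\]
We call $\nu^i\cB$ the $i$-th \emph{layer}. For $X,Y\in\cB$, Serre duality gives
\begin{equation}\label{eq repetitive}
\Hom(\nu^iX,\nu^jY)\cong
\begin{cases}
\Hom(X,Y)&\text{if } j=i,\\
D\Hom(Y,X)&\text{if } j=i+1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Thus $\cU$ is the repetitive category of $B=\Gamma(\cB)$. Conversely, the repetitive category of any algebra has this form. For $\cE\subseteq\cB$ put $\cE^{[s,t]}=\bigvee_{s\leq i\leq t}\nu^i\cE$. Then $\Gamma(\cB^{[0,t]})$ is the replicated algebra $B^{(t)}$. Note that $\cE$ is itself a $\nu$-slice of $\bigvee_{i\in\ZZ}\nu^i\cE$.

For a $B$-module $V$, let $V_i$ be the $\cU$-module given by $V$ on the $i$-th layer and by zero elsewhere. The next lemma should be compared with \cite[Section 3.1]{CIM}.

\begin{lemma}\label{lem happel}
Let $\gldim B<\infty$, and let $V$ be a $B$-module with $\nu_B^mV\cong V[N-m]$, where $m,N\geq1$. Then the minimal projective resolution of $V_m$ begins with an exact sequence
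\[
0\to V_0\to\Hom(-,W^0)\to\cdots\to\Hom(-,W^{N-1})\to V_m\to0
\]
in which all $W^i$ lie in $\cB^{[1,m]}$.
\end{lemma}

\begin{proof}
Happel's triangle equivalence $D^b(\modd B)\simeq\underline{\modd}\,\cU$ sends $V$ to $V_0$ \cite[II.4]{Hap}. By the Auslander--Reiten formula, the Serre functor of $\underline{\modd}\,\cU$ is $\Omega\nu_*$, where the Nakayama functor $\nu_*$ moves a module up by one layer. Since Serre functors are unique, $\nu_B[1]$ corresponds to $\nu_*$. Hence $V_m\cong\Omega^{-N}V_0$ in the stable category.

The top and the socle of an indecomposable projective lie in different layers, so $V_0$ and $V_m$ have no nonzero projective summands. Therefore the first $N$ terms of the minimal injective coresolution of $V_0$ form a sequence as displayed, and they are also the first $N$ terms of the minimal projective resolution of $V_m$.

If a module is supported in layers $\geq0$, then so is its injective envelope, which is $\Hom(-,W)$ with $W$ in layers $\geq1$. If a module is supported in layers $\leq m$, then so is its projective cover, which is $\Hom(-,W)$ with $W$ in layers $\leq m$. Hence $W^i\in\cB^{[1,m]}$.
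\end{proof}

If $B$ has period $(m,N)$, the lemma applies to $V=B$ and to $V=DB=\nu_BB$.

\subsection{The $n$-Representation Finite Case}
Let $\cU=\cM[n\ZZ]$. We use the following known facts. First, $\gldim\Gamma(\cM)\leq n+1$ \cite{Iya07}. Second, $\nu$ maps the indecomposable projective $A$-modules bijectively to the injective ones, and $\nu_n$ maps the non-projective indecomposables of $\cM$ bijectively to the non-injective ones. In particular $\nu\cU=\cU$. Moreover, every indecomposable of $\cM$ is $\nu_n^{-i}P$ for some projective $P$ and $i\geq0$ \cite{Iya11,IO}. Third, $\nu^\ell A\cong A[e]$ for some $\ell\geq1$ and $e\in\ZZ$ \cite[Theorem 1.1]{HI}.

\begin{lemma}\label{lem slice}
The category $\cB$ of Definition \ref{def cut} is a $\nu$-slice of $\cU$, and $\bigvee_{i\geq0}\nu^i\cB=\bigvee_{i\geq0}\cM[in]$.
\end{lemma}

\begin{proof}
Put $\cU^+=\bigvee_{i\geq0}\cM[in]$. By the second fact, $\nu\cU^+=\cU^+\setminus\cB$. Here $\cB\neq0$, because $A$ is not self-injective. By the third fact, $H^i(\nu^\ell X)\cong H^{i+e}(X)$ as vector spaces for all $X$, so $\nu^\ell\cU^+=\cU^+[e]$. As $\nu^\ell\cU^+\subsetneq\cU^+$, we get $e>0$. So the decreasing chain $(\nu^i\cU^+)_{i\in\ZZ}$ has union $\cU$ and intersection $0$, and its successive differences are the $\nu^i\cB$. Finally $\Hom(\cU^+,\cU\setminus\cU^+)=0$, since modules have no negative extensions.
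\end{proof}

\subsection{The Dynkin Case}\label{subsec columns}
We recall the shape of the derived category from \cite[I.5]{Hap} and \cite[Section 6]{Gab}. Let $\Delta$ be the diagram of $Q$, and let $\Lambda$ be the path algebra of a bipartite orientation of $\Delta$. Then $D^b(\modd\KK Q)\simeq D^b(\modd\Lambda)$, and the indecomposable objects form the mesh category of $\ZZ\Delta$.

We write the vertices of $\ZZ\Delta$ as pairs $(x,c)$. The \emph{row} $x$ is a vertex of $\Delta$, and the \emph{column} $c$ is an integer whose parity is the colour of $x$ in the bipartition. There is an arrow $(x,c)\to(y,c+1)$ whenever $x$ and $y$ are adjacent. The functors $\tau^{-1}$, $[1]$ and $\nu$ raise the column by $2$, $h$ and $h-2$, respectively. The projective $\Lambda$-modules fill the columns $0$ and $1$, and $\modd\Lambda$ fills the columns $0,\ldots,h-1$. So for $A=\Lambda$ the category $\cB$ consists of the columns $0,\ldots,h-3$.

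\section{Endomorphism Algebra of the Category $\cM^{k,j}$}\label{sec gluing}

We work in an arbitrary repetitive category, as this is needed for Theorem \ref{thm higher}. Let $\cB$ be a $\nu$-slice of $\cU$, and put $\cU^+=\bigvee_{i\geq0}\nu^i\cB$. Let $\cB=\cE\vee\cF$ with $\Hom(\cF,\cE)=0$, and let $E$ and $F$ be the basic additive generators of $\cE$ and $\cF$.

Let $\sigma$ be an autoequivalence of $\cU$ with $\sigma\cU^+\subseteq\nu\cU^+$, and put
\[
\cK=\cU^+\setminus\sigma\cU^+ .
\]
Since $\sigma$ commutes with the Serre functor, $\sigma\cB$ is a second $\nu$-slice. Hence $\cK$ meets every $\nu$-orbit of indecomposables in a finite nonempty interval, which begins in $\cB$ and ends in $\nu^{-1}\sigma\cB$. No nonzero morphism leaves $\cU^+$ or $\sigma\cU^+$, so $\cK$ is convex in $\cU$.

\begin{definition}
We call $\cK$ a \emph{core of length $g_0\geq1$} if $\gldim\Gamma(\cK)<\infty$ and, for $G=E$ and for $G=F$, there is an exact sequence of $\cK$-modules
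\begin{multline}\label{eq core}
0\to\Hom(-,G)\to\Hom(-,W^0)\to\cdots\\
\to\Hom(-,W^{g_0-1})\to\Hom(-,\sigma G)|_\cK\to0
\end{multline}
with all $W^i\in\cK\cap\nu\cK$.
\end{definition}

The idea of the next result is to lengthen the sequence for $E$ at its left end and the sequence for $F$ at its right end. The condition $\Hom(\cF,\cE)=0$ ensures that neither change disturbs the other sequence.

\begin{proposition}\label{prop gluing}
Let $\cK$ be a core of length $g_0$. Suppose that $\Gamma(\cE)$ has period $(a,N)$ and $\Gamma(\cF)$ has period $(b,N)$, and put
\[
\cC=\cE^{[-a,-1]}\vee\cK\vee(\sigma\cF)^{[0,b-1]} .
\]
Then $\Gamma(\cC)$ is a higher Auslander algebra of global dimension $g_0+N$, and $\cE^{[-a,0]}$ is initial in $\cC$.
\end{proposition}

\begin{proof}
Put $\cL=\cE^{[-a,0]}$ and $\cR=(\sigma\cF)^{[-1,b-1]}$. Both are contained in $\cC$. An indecomposable of $\cC\setminus\cL$ lies in $\cF$ or in $\nu\cU^+$. An indecomposable of $\cC\setminus\cR$ lies in $\nu^{-1}\sigma\cE$ or in some $\nu^i\sigma\cB$ with $i\leq-2$. Therefore
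\begin{equation}\label{eq ends}
\Hom(\cC\setminus\cL,\cL)=0\qquad\text{and}\qquad\Hom(\cR,\cC\setminus\cR)=0 .
\end{equation}
So $\cL$, $\cK$ and $\cR$ are convex in $\cC$, and we extend their modules by zero.

The algebra $\Gamma(\cC)$ is triangular. Its diagonal blocks are $a$ copies of $\Gamma(\cE)$, the algebra $\Gamma(\cK)$, and $b$ copies of $\Gamma(\cF)$, so its global dimension is finite. It is not semisimple, since $\cC$ contains both $X$ and $\nu X$ for some indecomposable $X$.

For $X\in\cU$ put $H_X=\Hom(-,X)|_\cC$ and $K_X=\Hom(-,X)|_\cK$. The $\cC$-module $H_X$ is projective if $X\in\cC$ and injective if $X\in\nu\cC$. We have $\cC\setminus\nu\cC=\nu^{-a}\cE\vee\cF$, and both $\sigma E$ and $\nu^b\sigma F$ lie in $\nu\cC$. By Lemma \ref{lem criterion}, it suffices to prove the following relations between $\cC$-modules:
\begin{align*}
H_{\nu^{-a}E}\ &\lead{N}\ K_E\ \lead{g_0}\ K_{\sigma E}=H_{\sigma E},\\
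H_F=K_F\ &\lead{g_0}\ K_{\sigma F}\ \lead{N}\ H_{\nu^b\sigma F}.
\end{align*}

\emph{The two equalities.} The functor $\Hom(-,F)$ is supported on $\nu^{-1}\cB\vee\cB$. We have $\cB\subseteq\cK$ and $\cC\cap\nu^{-1}\cB=\nu^{-1}\cE$, and $\Hom(\nu^{-1}E,F)\cong D\Hom(F,E)=0$. Thus $H_F=K_F$. Similarly, $\Hom(-,\sigma E)$ is supported on $\nu^{-1}\sigma\cB\vee\sigma\cB$. We have $\nu^{-1}\sigma\cB\subseteq\cK$ and $\cC\cap\sigma\cB=\sigma\cF$, and $\Hom(\sigma F,\sigma E)=0$. Thus $H_{\sigma E}=K_{\sigma E}$.

\emph{The core.} Let $W\in\cK\cap\nu\cK$. If $Z$ is indecomposable and $\Hom(Z,W)\neq0$, then also $\Hom(\nu^{-1}W,Z)\neq0$, and so $Z\in\cK$. Hence $K_W=H_W$, and this $\cC$-module is projective-injective. Now \eqref{eq core} gives the two relations of length $g_0$.

\emph{The left tail.} Apply Lemma \ref{lem happel} to $\bigvee_i\nu^i\cE$ and $V=\Gamma(\cE)$, and translate by $\nu^{-a}$. This gives an exact sequence of $\cL$-modules from $V_{-a}$ to $V_0$. Its $N$ inner terms are of the form $\Hom(-,W)|_\cL$ with $W\in\cE^{[-a+1,0]}$. By \eqref{eq ends}, $\Hom(-,W)|_\cL=H_W$ for every $W\in\cL$. So the inner terms are projective-injective $\cC$-modules, and $V_{-a}=H_{\nu^{-a}E}$. As $\cE$ is initial in $\cK$, we also have $V_0=K_E$.

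\emph{The right tail.} Apply Lemma \ref{lem happel} to $\bigvee_i\nu^i\sigma\cF$, with $\nu$-slice $\sigma\cF$, and $V=D\Gamma(\sigma\cF)$, and translate by $\nu^{-1}$. This gives an exact sequence of $\cR$-modules from $V_{-1}$ to $V_{b-1}$. Its $N$ inner terms are of the form $\Hom(-,W)|_\cR$ with $W\in(\sigma\cF)^{[0,b-1]}$. For every $W\in\nu\cR$, the module $H_W\cong D\Hom(\nu^{-1}W,-)|_\cC$ vanishes outside $\cR$ by \eqref{eq ends}. So the inner terms are projective-injective $\cC$-modules, and $V_{b-1}=H_{\nu^b\sigma F}$. As $\cR\cap\cK=\nu^{-1}\sigma\cF$, we also have $V_{-1}=K_{\sigma F}$.
\end{proof}

We return to $\cU=\cM[n\ZZ]$ with the $\nu$-slice of Lemma \ref{lem slice}. For $\sigma=[(k+1)n]$ we have $\cK=\cM^k$. The sequence in the next proof is the one used in \cite{Sen}.

\begin{lemma}\label{lem core}
For any decomposition $\cB=\cE\vee\cF$ as above, $\cM^k$ is a core of length $(n+2)k+n+1$.
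\end{lemma}

\begin{proof}
The algebra $\Gamma(\cM^k)$ is triangular with diagonal blocks $\Gamma(\cM)$, so its global dimension is finite. Let $G\in\cB$, and let $0\to G\to J^0\to\cdots\to J^n\to0$ be an injective coresolution. Its class is a morphism $J^n\to G[n]$, and we obtain a complex
\[
G\to J^0\to\cdots\to J^n\to G[n]\to J^0[n]\to\cdots\to J^n[kn]\to G[(k+1)n].
\]
It has $(n+2)(k+1)-1$ inner terms, and they lie in $\cK\setminus\cB=\cK\cap\nu\cK$. For $M\in\cM$ and $0\leq i\leq k$, the functor $\Hom(M[in],-)$ turns it into
\begin{multline*}
0\to\Hom_A(M,G)\to\Hom_A(M,J^0)\to\cdots\\
\to\Hom_A(M,J^n)\to\Ext_A^n(M,G)\to0,
\end{multline*}
all other terms being zero. This sequence is exact because $\Ext^t_A(M,G)=0$ for $0<t<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm gluing}]
For $j=0$, combine Lemmas \ref{lem core} and \ref{lem criterion}. For $j\geq1$, apply Proposition \ref{prop gluing} to the core $\cM^k$ and the periods $(ja,jN)$ and $(jb,jN)$.

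The category $\cM$ is connected, since $A$ is. Every $\nu$-orbit meets $\cM^{k,j}$ in an interval containing an object of $\cM$, and $\Hom(X,\nu X)\neq0$ for $X\neq0$. So $\cM^{k,j}$ is connected.
\end{proof}

\section{Large Global Dimensions}\label{sec large}

To apply Theorem \ref{thm gluing} we need subcategories of $\cB$ with known periods. Put $T_i=\nu_n^{-i}A$.

\begin{lemma}\label{lem period}
Suppose that $\nu^\ell A\cong A[e]$ and that $T_0,\ldots,T_{u-1}$ are modules, where $\ell,u\geq1$. Then $\Hom(T_j,T_i)=0$ for $0\leq i<j<u$, and $\End(T_0\oplus\cdots\oplus T_{u-1})$ has period
\[
\bigl(\ell(u+1),\ 2\ell u+e(u+1)\bigr).
\]
\end{lemma}

\begin{proof}
For $i<j$ we have $\Hom(T_j,T_i)\cong\Hom(T_{j-i-1},DA[-n])=0$. For $i\leq j$ and $t\neq0$ we have $\Hom(T_i,T_j[t])\cong H^t(T_{j-i})=0$.

Let $U_0,\ldots,U_{u-1}$ be the indecomposable projective modules of the linearly oriented quiver $\bA_u$, ordered so that $\Hom(U_i,U_j)\neq0$ exactly when $i\leq j$. We use the following theorem of Ladkani \cite[Section 1.1]{Lad}. If the $T_i$ are tilting complexes with $\Hom(T_i,T_j[t])=0$ whenever $t\neq0$ and $\Hom(U_i,U_j)\neq0$, then $T=\bigoplus_iT_i\otimes U_i$ is a tilting complex over $A\otimes\KK\bA_u$, and $\End(T)$ is the matrix algebra with entries $\Hom(T_i,T_j)\otimes\Hom(U_i,U_j)$. In our case this algebra is $\End(\bigoplus_iT_i)$.

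The Serre functor of a tensor product acts on each factor separately. We have $\nu^\ell T_i\cong T_i[e]$ and $\nu^{u+1}U_i\cong U_i[u-1]$. Hence
\[
\nu^{\ell(u+1)}T\cong T[e(u+1)+\ell(u-1)].
\]
Derived equivalences preserve Serre functors and finiteness of the global dimension, so the claim follows.
\end{proof}

\subsection{Dynkin Case}
We use the notation of Section \ref{subsec columns}.

\begin{proposition}\label{prop dynkin cut}
The algebra $\Lambda$ has a cut of period $N$, where $3\nmid N$ and $N<\frac{21}{8}h^3$.
\end{proposition}

\begin{proof}
The category $\cB$ has $h-2$ columns. We take for $\cE$ the first few columns and for $\cF$ the others, so that $\Hom(\cF,\cE)=0$. The endomorphism algebra of a single column is semisimple. The object $T_i=\tau^{-i}\Lambda$ is the sum of the columns $2i$ and $2i+1$.

If $h=3$ or $h=4$, let $\cE$ be the column $0$. Then $\Gamma(\cE)$ and $\Gamma(\cF)$ are semisimple, and we take $N=1$.

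Let $h\geq5$ be odd, and put $u=(h-3)/2$. Let $\cE$ consist of the first $2u$ columns, so that $\cF$ is a single column. Comparing columns gives $\nu^h\Lambda\cong\Lambda[h-2]$. By Lemma \ref{lem period} we may take
\[
N=2hu+(h-2)(u+1)=3hu+1 .
\]

Let $h=2\ell\geq6$. Comparing columns gives $\nu^\ell\Lambda\cong\Lambda[\ell-1]$. Write $\ell-1=u+v$ with $u,v\geq1$. Let $\cE$ consist of the first $2u$ columns and $\cF$ of the last $2v$. Lemma \ref{lem period}, applied to $\cE$ and to $\tau^u\cF$, gives periods whose second entries are
\begin{equation}\label{eq even periods}
N_u=3\ell u+v\qquad\text{and}\qquad N_v=3\ell v+u .
\end{equation}
So we may take $N=N_uN_v\equiv uv\pmod 3$. Choose $v=1$ if $3\nmid\ell-2$, and $v=2$ otherwise. Then $u\geq1$ and $3\nmid uv$. Moreover $N<3\ell^2\cdot7\ell=\frac{21}{8}h^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm dynkin}]
Let $N$ be as in Proposition \ref{prop dynkin cut}, and let $g\geq6h^3$. Then $g\geq 2N+3$. Choose $j\in\{0,1,2\}$ with $g-jN\equiv2\pmod3$. Then $g=3k+2+jN$ with $k\geq1$. By Theorem \ref{thm gluing} for $A=\Lambda$, the category $\cC=\cM^{k,j}$ gives a connected higher Auslander algebra of global dimension $g$. As $k\geq1$, it contains the columns $0,\ldots,2h-1$.

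It remains to pass from $\Lambda$ to $\KK Q$. Under a derived equivalence, the indecomposable projective $\KK Q$-modules form a connected subquiver of $\ZZ\Delta$ with $r\leq h-1$ vertices. After composing with a power of $\tau$, we may assume that they lie in the columns $0,\ldots,h-1$. For every indecomposable $\KK Q$-module $X$ there are nonzero maps $P\to X$ and $X\to\nu P$ with $P$ indecomposable projective. So $X$ lies in one of the columns $0,\ldots,2h-3$, and $\modd\KK Q\subseteq\cC$.
\end{proof}

\subsection{$n$-Representation Finite Case}
For an arbitrary $A$ we do not know a suitable cut of $\cB$. We create one by tensoring with a bipartite quiver of type $\bA$.

\begin{proposition}\label{prop tensor}
Let $B$ be a connected algebra which has a period, and let $t\geq0$. For every sufficiently large $g$ there is a finite category $\cC$ with an initial subcategory $\cX$ such that $\Gamma(\cC)$ is a connected higher Auslander algebra of global dimension $g$ and $\Gamma(\cX)\cong B^{(t)}$.
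\end{proposition}

\begin{proof}
Let $(m,p)$ be a period of $B$ with $m\geq2$, and put $s=mp$. Let $\Lambda$ be bipartite of type $\bA_{2s-1}$, so that $h=2s$. Write $\Lambda=\Lambda_0\oplus\Lambda_1$, where $\Lambda_c$ is the sum of the column $c$. Comparing columns gives $\nu^s\Lambda_c\cong\Lambda_c[s-1]$.

Let $\cU$ be the repetitive category of $B\otimes\Lambda$, with $\nu$-slice $\cB=\add(B\otimes\Lambda)$. Put $E=B\otimes\Lambda_0$, $F=B\otimes\Lambda_1$, $\cE=\add E$ and $\cF=\add F$. Then $\Hom(\cF,\cE)=0$. The algebras $\Gamma(\cE)$ and $\Gamma(\cF)$ are products of copies of $B$, so both have period $(jm,jp)$ for every $j\geq1$.

Let $G$ be $E$ or $F$, and let $V$ be $G$ regarded as a projective $B\otimes\Lambda$-module. Then
\[
\nu_{B\otimes\Lambda}^sV\cong V[p(p-m)+s-1]=V[p'-s],\qquad\text{where } p'=p^2+mp-1 .
\]
Fix $i\geq1$ and put $\sigma=\nu^{is}$, so that $\cK=\cB^{[0,is-1]}$. Lemma \ref{lem happel} gives an exact sequence from $V_0$ to $V_{is}$ with $ip'$ inner terms. The last of these is the projective cover $\Hom(-,\sigma G)$ of $V_{is}$, and the kernel of this cover is $\Hom(-,\sigma G)|_\cK$. The other inner terms belong to the minimal projective resolution of that kernel. So they are represented by objects of $\cB^{[1,is-1]}=\cK\cap\nu\cK$. Since $\Gamma(\cK)$ is triangular with diagonal blocks $B\otimes\Lambda$, it has finite global dimension. Hence $\cK$ is a core of length $ip'-1$.

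For all $i,j\geq1$, Proposition \ref{prop gluing} now gives a higher Auslander algebra $\Gamma(\cC)$ of global dimension $ip'-1+jp$. It is connected because $B\otimes\Lambda$ is. The initial subcategory $\cE^{[-jm,0]}$ corresponds to a product of copies of $B^{(jm)}$. If $j\geq t$, the first $t+1$ layers of one copy form the required subcategory $\cX$. Since $\gcd(p,p')=1$, every large $g$ equals $ip'-1+jp$ for some $i\geq1$ and $j>t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm higher}]
1) The second assertion is the case $t=0$ of Proposition \ref{prop tensor}. For the first, let $\cB$ be as in Definition \ref{def cut} and put $B=\Gamma(\cB)$. By Lemma \ref{lem slice}, $\cB$ is initial in $\cM$. So $B$ has finite global dimension and is the quotient of $\Gamma(\cM)$ by the maps factoring through injectives. Via $\nu_n$, it is isomorphic to the stable $n$-Auslander algebra of $A$, which is twisted fractionally Calabi--Yau by \cite[Theorem 8.7]{CDIM}. Thus $B$ has a period. It is connected, because its repetitive category $\cM[n\ZZ]$ is. By Lemma \ref{lem slice}, $\cM^k$ is initial in $\cB^{[0,t]}$ for large $t$, and Proposition \ref{prop tensor} applies.

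2) We have $T_{\ell-1}\cong DA$, so $\nu^\ell A\cong A[n(\ell-1)]$ and $\cB=\add(T_0\oplus\cdots\oplus T_{\ell-2})$. Write $\ell-1=u+v$ with $u,v\geq1$. Let $\cE$ be generated by the first $u$ of these objects and $\cF$ by the last $v$. By Lemma \ref{lem period} this is a cut of period
\[
N=\bigl((n+2)\ell u+nv\bigr)\bigl((n+2)\ell v+nu\bigr)\equiv n^2uv\pmod{n+2}.
\]
Suppose that $n$ is odd and $\ell\geq n+3$. By the Chinese remainder theorem we can choose $1\leq u\leq n+1$ with $u\not\equiv0,\ell-1$ modulo each prime divisor of $n+2$. Then $v\geq1$, and $N$ is prime to $n+2$. If instead $\ell=3$, then $\Gamma(\cE)\cong\Gamma(\cF)\cong A$ has period $(3,2n+3)$. So we may take $N=2n+3$, which is again prime to $n+2$.

In both cases every large $g$ equals $(n+2)k'+n+1+jN$ for some $k'\geq k$ and $j\geq0$. Now apply Theorem \ref{thm gluing}.
\end{proof}

\section{Small Global Dimensions}\label{sec small}

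In this section $\cC$ is a finite subcategory of $D^b(\modd\KK Q)$ containing $\modd\KK Q$, and $\Gamma=\Gamma(\cC)$ is a higher Auslander algebra of global dimension $g$. Nothing else is assumed about the shape of $\cC$.

\subsection{Global Dimension Three}

\begin{proof}[Proof of Theorem \ref{thm obstruction}, part 1)]
Suppose that $r\geq4$, so that $h\geq5$, and that $g=3$. The three objects of a sectional path of length two lie in consecutive columns, hence in different $\nu$-orbits. Any two of them are linked by a nonzero morphism. By Lemma \ref{lem slice} their orbits contain non-injective $\KK Q$-modules $X_1,X_2,X_3$. By \eqref{eq repetitive}, any two of these are again linked by a nonzero morphism.

Let $X$ be one of them, with almost split sequence $0\to X\to Y\to Z\to0$. As $Z[-1]\cong\nu^{-1}X$, there is an exact sequence of $\cC$-modules
\[
0\to S_{\nu^{-1}X}\to P_X\to P_Y\to P_Z\to S_Z\to0 .
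\]
Here $S_W$ is the simple module at $W$ if $W\in\cC$, and zero otherwise. If $\nu^{-1}X\in\cC$, then $g=3$ forces $S_{\nu^{-1}X}$ to be projective. So no other indecomposable of $\cC$ has a nonzero map to $\nu^{-1}X$. Hence $\nu^{-1}X_i\in\cC$ for at most one $i$. Dually, $X_i[1]\in\cC$ for at most one $i$.

Choose $X=X_i$ with $\nu^{-1}X\notin\cC$ and $X[1]\notin\cC$. The first condition shows that $S_Z$ has projective dimension $2$, so $\Ext^2_\Gamma(S_Z,\Gamma)\neq0$. The second shows that $\Hom(Z,C)\to\Hom(Y,C)$ is injective for all $C\in\cC$, so $\Hom_\Gamma(S_Z,\Gamma)=0$. This contradicts Lemma \ref{lem criterion}.
\end{proof}

\subsection{Quivers of Large Rank}
From now on assume that $g\geq3$ and $r>2(2g+16)^g$. We have to show that $g\equiv2\pmod3$. We first find a square in the Auslander--Reiten quiver such that each relevant shift of it either misses $\cC$ or meets $\cC$ densely. We then compare a projective resolution over $\Gamma$ with the rotations of a triangle in this square. Each dense shift will contribute exactly three terms.

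The diagram $\Delta$ is of type $\bA$ or $\mathbb{D}$. So it contains a path $x_{-w},\ldots,x_w$ with $w+1=(2g+16)^g$ whose inner vertices have valency two. Let $(x_0,c_0)$ be the position of the indecomposable projective $\KK Q$-module in the row $x_0$. For $0\leq a,b\leq w$, let $X_{a,b}$ be the object at $(x_{a-b},c_0+a+b)$. We call these objects the \emph{grid}.

\begin{lemma}\label{lem grid}
\begin{enumerate}[label=\arabic*)]
\item The space $\Hom(X_{a,b},X_{a',b'})$ is one-dimensional if $a\leq a'$ and $b\leq b'$, and is zero otherwise. One can choose nonzero maps in these spaces, called grid maps, which are closed under composition. All $X_{a,b}$ are $\KK Q$-modules.
\item For $a<a'$ and $b<b'$, the grid maps give, after one change of sign, an exact sequence
\[
0\to X_{a,b}\to X_{a',b}\oplus X_{a,b'}\to X_{a',b'}\to0 .
\]
\item Let $W$ be an indecomposable object of the derived category which is not in the rectangle $[a,a']\times[b,b']$ of the grid. Then all maps $W\to X_{a',b'}$ and all maps $X_{a,b}\to W$ factor through the middle term of this sequence.
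\end{enumerate}
\end{lemma}

\begin{proof}
1) The coordinates $(a,b)$ make sense for all vertices in the rows $x_{-w},\ldots,x_w$, and they do not decrease along paths. As $\Delta$ is a tree, a path which leaves these rows does so from a row $x_{\pm w}$ and can only return to the same row, in a later column. If it started in the grid, it then has a coordinate greater than $w$. So paths between objects of the grid stay in the grid. There the mesh relations say, up to signs, that the unit squares commute. This gives the first two claims. The last follows from $\Hom(X_{0,0},X_{a,b})\neq0$, since $X_{0,0}$ is projective.

2) The unit squares give almost split sequences, so they are bicartesian. Bicartesian squares are closed under pasting.

3) If $W$ is a module, then $\Hom(W,-)$ and $\Hom(-,W)$ send every unit square of the rectangle to a bicartesian square. Hence they do the same to the whole rectangle. If $W$ is a nonzero shift of a module, the claim follows because $\Ext^1_{\KK Q}$ is right exact in both variables.
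\end{proof}

Put
\[
q=\Bigl\lfloor\frac{g+1}{3}\Bigr\rfloor,\qquad m=3q+6,\qquad R=2m+2 .
\]
Then $R\leq2g+16$ and $2q+1\leq g$, so $R^{2q+1}\leq w+1$. A \emph{box of size $s$} is a part $[a,a+s-1]\times[b,b+s-1]$ of the grid. Its \emph{type} is the set of integers $t\in[-q,q]$ such that $X[t]\in\cC$ for some $X$ in the box. Every type contains $0$.

Start with a box of size $R^{2q+1}$. If the current box has size $R^i$ and contains a box of size $R^{i-1}$ of strictly smaller type, pass to that box. This can happen at most $2q$ times. We end with a box of size $Rs$, for some $s\geq1$, \emph{all of whose subboxes of size $s$ have the same type $\Theta$ as the box itself}. We translate the coordinates so that this box is $[0,Rs-1]^2$.

Put $c=(m+1)s$. For $0\leq i\leq m$, let
\[
X^i=X_{is,is},\qquad Y^i=X_{is+c,is}\oplus X_{is,is+c},\qquad Z^i=X_{is+c,is+c}.
\]
All these objects lie in the box, and Lemma \ref{lem grid} gives triangles $X^i\to Y^i\to Z^i\to X^i[1]$. The grid maps $X_{a,b}\to X_{a+s,b+s}$ define a morphism $\mu$ from the $i$-th triangle to the $(i+1)$-st. Each of these grid maps factors through every object of a subbox of size $s$. Together with Lemma \ref{lem grid}, this gives the following alternative for $|t|\leq q$.
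\begin{enumerate}
\item[(D)] If $t\in\Theta$, then each of the three components of $\mu[t]$ factors through an object of $\cC$.
\item[(E)] If $t\notin\Theta$ and $C\in\cC$, then all maps $C\to Z^i[t]$ factor through $Y^i[t]\to Z^i[t]$, and all maps $X^i[t]\to C$ factor through $X^i[t]\to Y^i[t]$.
\end{enumerate}

Fix an interval $[t',t]\subseteq\Theta$ consisting of $\lambda$ integers, where $1\leq\lambda\leq q+1$, and put $L=3\lambda-1$. Note that $L\leq m-4$. Rotating the $i$-th triangle gives a complex
\[
K^i:\qquad\cdots\to Y^i[t-1]\to Z^i[t-1]\to X^i[t]\to Y^i[t]\to Z^i[t]
\]
with $K^i_0=Z^i[t]$. Thus
\[
K^i_{L-1}=Y^i[t'],\qquad K^i_L=X^i[t'],\qquad K^i_{L+1}=Z^i[t'-1].
\]
We write $d$ for all differentials. For every object $W$, the complex $\Hom(W,K^i)$ is exact in positive degrees. Let $M^i$ be the $\cC$-module $C\mapsto H_0\Hom(C,K^i)$. We also write $\mu$ for the induced maps $K^i\to K^{i+1}$ and $M^i\to M^{i+1}$.

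The terms of $K^i$ need not lie in $\cC$, so the comparison theorem for projective resolutions does not apply to $K^i$. The next lemma, in the spirit of the ghost lemma, recovers it at the cost of one factor $\mu$ in each degree.

\begin{lemma}\label{lem lifting}
Let $V$ be a $\cC$-module, and let $F$ be a complex in $\cC$ such that $\Hom(-,F)$ is a projective resolution of $V$. Let $f\colon M^i\to V$ be a homomorphism, and let $0\leq j\leq L$ with $j<i$. Then there is a chain map $\phi\colon K^{i-j-1}\to F$, defined in degrees $0,\ldots,j$, such that $\phi_0$ induces $f\mu^{j+1}\colon M^{i-j-1}\to V$.
\end{lemma}

\begin{proof}
Let $j=0$. By (D), $\mu\colon K_0^{i-1}\to K^i_0$ factors as $\beta\alpha$ through some $C\in\cC$. The image under $f$ of the class of $\beta$ lies in $V(C)$, so it is represented by some $\gamma\colon C\to F_0$. Put $\phi_0=\gamma\alpha$.

Let $j\geq1$, and let $\phi'\colon K^{i-j}\to F$ be given in degrees less than $j$. By (D), $\mu\colon K_j^{i-j-1}\to K_j^{i-j}$ factors as $\beta\alpha$ through some $C\in\cC$. Then $\phi'_{j-1}d\beta$ is a cycle of the augmented complex $\Hom(C,F)\to V(C)$. So it equals $d\gamma$ for some $\gamma\colon C\to F_j$. Put $\phi_j=\gamma\alpha$, and put $\phi=\phi'\mu$ in lower degrees.
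\end{proof}

From now on, let $V$ be the image of $\mu^2\colon M^{m-2}\to M^m$, and let $\Hom(-,F)$ be its minimal projective resolution.

\begin{lemma}\label{lem nonvanishing}
We have $L\leq g$. If moreover $t'-1\in[-q,q]\setminus\Theta$, then $\Ext^L_\Gamma(V,\Gamma)\neq0$.
\end{lemma}

\begin{proof}
The inclusion $V\subseteq M^m$ lifts to a chain map $\psi\colon F\to K^m$. Apply Lemma \ref{lem lifting} to the surjection $M^{m-2}\to V$ with $j=L$. Since $m-3-L\geq1$, we can precompose with a power of $\mu$ to get a chain map $\phi'\colon K^1\to F$ in degrees $\leq L$ such that $\psi\phi'$ and $\mu^{m-1}$ induce the same map $M^1\to M^m$. Put
\[
\phi=\phi'\mu\colon K^0\to F,\qquad\theta=\psi\phi-\mu^m=(\psi\phi'-\mu^{m-1})\mu .
\]
As $\mu\colon K^0_0\to K^1_0$ factors through $\cC$, the map $\theta_0$ factors through $d\colon K^m_1\to K_0^m$. By exactness of the complexes $\Hom(K^0_j,K^m)$, we find inductively maps $\eta_j\colon K^0_j\to K^m_{j+1}$ with $\theta_0=d\eta_0$ and $\theta_j=d\eta_j+\eta_{j-1}d$ for $1\leq j\leq L$.

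The map $\eta_L\colon X^0[t']\to Z^m[t'-1]$ is zero, being a negative extension of modules. The map $\eta_{L-1}\colon Y^0[t']\to X^m[t']$ is zero by Lemma \ref{lem grid}, since $c>ms$. Hence $\theta_L=0$, that is, $\psi_L\phi_L$ is the shifted grid map $X^0[t']\to X^m[t']$.

Since $t'\in\Theta$, there is an object $C=X_{a,b}[t']\in\cC$ with $ms\leq a,b<c$. Let $\rho\colon X^m[t']\to C$ be the shifted grid map, and put $z=\rho\psi_L\colon F_L\to C$. Then $z\phi_L\neq0$. If we had $z=z'd$ for some $z'\colon F_{L-1}\to C$, then $z\phi_L=z'\phi_{L-1}d$ would vanish, because $\Hom(Y^0[t'],C)=0$. So $z$ is not a coboundary. In particular $F_L\neq0$, and therefore $L\leq g$.

If $t'-1\in[-q,q]\setminus\Theta$, then (E) gives $d\psi_{L+1}=0$. Hence $zd=\rho d\psi_{L+1}=0$, and $z$ represents a nonzero element of $\Ext^L_\Gamma(V,P_C)$.
\end{proof}

\begin{lemma}\label{lem vanishing}
If $t+1\in[-q,q]\setminus\Theta$, then $\Ext^j_\Gamma(V,\Gamma)=0$ for all $j<g$.
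\end{lemma}

\begin{proof}
Let $f\colon M^m\to P_C$ with $C\in\cC$. Apply Lemma \ref{lem lifting} with $j=1$ to the resolution of $P_C$ concentrated in degree zero. It shows that $f\mu^2$ is induced by a map $\phi_0\colon Z^{m-2}[t]\to C$ with $\phi_0d=0$. Such a map factors through $Z^{m-2}[t]\to X^{m-2}[t+1]$. By (E) it then factors through the zero composite
\[
Z^{m-2}[t]\to X^{m-2}[t+1]\to Y^{m-2}[t+1].
\]
So $f\mu^2=0$. Thus every map from $M^m$ to a projective module vanishes on $V$. A map from $V$ to a projective-injective module extends to $M^m$, so it is zero. Now apply Lemma \ref{lem criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm obstruction}, part 2)]
Since $3(q+1)-1>g$, Lemma \ref{lem nonvanishing} shows that $\Theta$ does not contain $q+1$ consecutive integers. Let $[t',t]$ be the maximal interval in $\Theta$ containing $0$. It has $\lambda\leq q$ elements, so $t'-1$ and $t+1$ both lie in $[-q,q]\setminus\Theta$. By Lemma \ref{lem nonvanishing}, $L\leq g$ and $\Ext_\Gamma^L(V,\Gamma)\neq0$. By Lemma \ref{lem vanishing}, $L\geq g$. Therefore $g=3\lambda-1\equiv2\pmod 3$.

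The last assertion of the theorem follows, because the categories $\cS^k$ show that $3k+2\in\cG(Q)$ for all $Q$ and all $k\geq0$.
\end{proof}

\section{Final Remarks \& Examples}\label{sec examples}

\begin{example}
Let $Q$ be bipartite of type $\bA_3$, with rows $x,y,z$, where the middle row $y$ occupies the even columns. We write $x_c$ for $(x,c)$, and likewise for the other rows. Here $N=1$, and $\cM^{0,1}$ consists of the columns $-2,0,1,2,3,5$:
\[
\xymatrix@R=1pc{
&&x_1\ar[rd]&&x_3\ar[r]&z_5\\
y_{-2}\ar[r]&y_0\ar[ru]\ar[rd]&&y_2\ar[ru]\ar[rd]\\
&&z_1\ar[ru]&&z_3\ar[r]&x_5}
\]
The non-injective indecomposable projectives have the injective coresolutions
\begin{gather*}
0\to P_{y_{-2}}\to P_{y_0}\to P_{y_2}\to P_{x_3}\oplus P_{z_3}\to I_{y_2}\to0,\\
0\to P_{x_1}\to P_{y_2}\to P_{x_3}\to P_{z_5}\to I_{z_5}\to0,
\end{gather*}
and the one obtained by exchanging $x$ and $z$. So the global and dominant dimensions are $3$. By Theorems \ref{thm gluing} and \ref{thm obstruction}, a bipartite Dynkin quiver satisfies $\cG(Q)=\{2,3,4,\ldots\}$ exactly when it is of type $\bA_2$ or $\bA_3$.
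\end{example}

\begin{example}
Let $Q$ be bipartite of type $\mathbb{D}_4$. Cut $\cB$ into the columns $0,1$ and the columns $2,3$. Both parts have endomorphism algebra $\Lambda$, which has period $(3,5)$. The category $\cM^{0,1}$ consists of the columns
\[
-12,-11,\quad-8,-7,\quad-4,-3,\quad0,1,2,3,4,5,\quad8,9,\quad12,13,\quad16,17 .
\]
It gives a higher Auslander algebra of global dimension $7$ with $36$ simple modules. The numbers $3k+2+5j$ show that $\cG(Q)$ contains every $g\geq2$ other than $3,4,6,9$.

The bound in Proposition \ref{prop dynkin cut} is often generous. For instance, taking $u=v$ in \eqref{eq even periods} gives cuts of period $112$ for $\mathbb{E}_7$ and $322$ for $\mathbb{E}_8$.
\end{example}

\begin{remark}
If $j\geq1$ and both $\cE$ and $\cF$ are nonzero, then $\cM^{k,j}$ is not convex in the derived category. Indeed, since $\cB$ is connected, there is a nonzero map $X\to Y$ between indecomposables $X\in\cE$ and $Y\in\cF$. Serre duality gives a nonzero composite $\nu^{-1}X\to\nu^{-1}Y\to X$, and $\nu^{-1}Y\notin\cM^{k,j}$. So these categories lie outside the scope of the uniqueness statements in \cite{Sen}.

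Type $\bA_2$ is different, and has to be excluded from \cite[Theorem 1.3]{Sen}. There, any $g+1$ consecutive columns form a convex subcategory. Its endomorphism algebra is the linear Nakayama algebra with $g+1$ simple modules and radical square zero, which is a higher Auslander algebra of global dimension $g$.
\end{remark}

\begin{remark}
We leave two questions open. First, Theorems \ref{thm dynkin} and \ref{thm obstruction} place the least $g\in\cG(Q)$ with $g\not\equiv2\pmod3$ between constant multiples of $\log h/\log\log h$ and $h^3$. We do not know its true order of growth. Second, for a general $n$-representation finite algebra, part 1) of Theorem \ref{thm higher} uses a repetitive category larger than $\cM[n\ZZ]$. We do not know whether all large global dimensions can always be reached inside $\cM[n\ZZ]$, as they can for $n=1$ and in part 2).
\end{remark}

\begin{thebibliography}{CDIM}

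\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten and S.~O.~Smal{\o}, \emph{Representation Theory of Artin Algebras}, Cambridge University Press, 1995.

\bibitem[CDIM]{CDIM} A.~Chan, E.~Darp\"o, O.~Iyama and R.~Marczinzik, \emph{Periodic trivial extension algebras and fractionally Calabi--Yau algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (2025).

\bibitem[CIM]{CIM} A.~Chan, O.~Iyama and R.~Marczinzik, \emph{Fractionally Calabi--Yau algebras and cluster tilting}, arXiv:2604.19582.

\bibitem[Gab]{Gab} P.~Gabriel, \emph{Auslander--Reiten sequences and representation-finite algebras}, in: Representation Theory I, Lecture Notes in Math. 831, Springer, 1980, 1--71.

\bibitem[Hap]{Hap} D.~Happel, \emph{Triangulated Categories in the Representation Theory of Finite Dimensional Algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem[HI]{HI} M.~Herschend and O.~Iyama, \emph{$n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras}, Bull. Lond. Math. Soc. 43 (2011), 449--466.

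\bibitem[Iya07]{Iya07} O.~Iyama, \emph{Auslander correspondence}, Adv. Math. 210 (2007), 51--82.

\bibitem[Iya11]{Iya11} O.~Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math. 226 (2011), 1--61.

\bibitem[IO]{IO} O.~Iyama and S.~Oppermann, \emph{Stable categories of higher preprojective algebras}, Adv. Math. 244 (2013), 23--68.

\bibitem[Jas]{Jas} G.~Jasso, \emph{$n$-abelian and $n$-exact categories}, Math. Z. 283 (2016), 703--759.

\bibitem[JS]{JS} P.~J{\o}rgensen and E.~Sen, \emph{Construction of $d$-abelian categories via derived categories}, arXiv:2509.17922.

\bibitem[Lad]{Lad} S.~Ladkani, \emph{On derived equivalences of lines, rectangles and triangles}, J. Lond. Math. Soc. 87 (2013), 157--176; arXiv:0911.5137.

\bibitem[Rin]{Rin} C.~M.~Ringel, \emph{Linear Nakayama algebras which are higher Auslander algebras}, arXiv:2104.13806.

\bibitem[Sen]{Sen} E.~Sen, \emph{Higher Auslander algebras arising from Dynkin quivers and $n$-representation finite algebras}, arXiv:2307.13262.

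\bibitem[Vas]{Vas} L.~Vaso, \emph{Gluing of $n$-cluster tilting subcategories for representation-directed algebras}, arXiv:1805.12180.

\end{thebibliography}

\end{document}
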